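# EXACT POWER AT THE DETECTION BOUNDARY FOR HETEROGENEOUS NORMAL MIXTURES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donoho and Jin showed that higher criticism detects a sparse normal mixture with one effect size throughout the interior of the detectable region. We study the boundary itself, and we allow the nonnegative means to have any distribution.

Let $D_n$ be $4n$ times the squared Hellinger distance between the mixture and $N(0,1)$. We show that the largest power a level-$\alpha$ test can guarantee against all mixtures with $D_n\ge x(\log n)^{1/4}$ tends to $\Phi(\gamma_*x-\Phi^{-1}(1-\alpha))$, for an explicit constant $\gamma_*\approx2.038$. An integral of the exponentiated empirical moment generating function attains this power. Higher criticism guarantees only trivial power at this separation.

We also find the limiting minimax power against mixtures with at most $k_n$ effect sizes, at every rate of growth of $k_n$. The limit is of Gaussian, Poisson or degenerate type.

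## 1. Introduction

Two analysts receive the same $n$ $z$-scores and are asked whether any of the underlying effects is real. The first is told how the effects would be distributed if there were any. The second is told nothing. How much more signal does the second analyst need?

Donoho and Jin [6] answered this to first order for testing $N(0,1)$ against $(1-\varepsilon)N(0,1)+\varepsilon N(\mu,1)$, with $\varepsilon=n^{-\beta}$ and $\mu=\sqrt{2r\log n}$. The first analyst succeeds when $r$ exceeds Ingster's [9] boundary

$$\rho^*(\beta)=\begin{cases}\beta-\frac12,&\frac12<\beta\le\frac34,\\ (1-\sqrt{1-\beta})^2,&\frac34<\beta<1.\end{cases}$$

By Theorem 1.2 of [6], so does the second, using higher criticism. That theorem assumes a common effect size, and its authors left the case $r=\rho^*(\beta)(1+o(1))$ as a problem. We give an exact answer that holds in the critical case and needs no common effect size.

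### 1.1. The model, and the measure of performance

We observe $X_i=M_i+\epsilon_i$, $1\le i\le n$. All variables on the right are independent, $\epsilon_i\sim N(0,1)$, and $M_i\ge0$ has law $G_i$. Under $H_0$ every $M_i$ is zero. The model includes both i.i.d. mixtures and fixed vectors of means. Put

$$G=\frac1n\sum_iG_i,\qquad D_n(G)=4n\int\big(\sqrt{G*\phi}-\sqrt\phi\,\big)^2 .$$

A *known* i.i.d. alternative can be separated from $H_0$ exactly when $D_n(G)\to\infty$.

Let $\mathcal A_n(k,D)$ consist of the alternatives for which $D_n(G)\ge D$ and $G$ has at most $k$ positive support points. Taking $k=\infty$ removes the second restriction. Fix $0<\alpha<1$, write $\zeta=\Phi^{-1}(1-\alpha)$ and $\bar\Phi=1-\Phi$, and define the minimax power

$$\mathcal P_n(k,D)=\sup_{\psi:\,E_0\psi\le\alpha}\ \inf_{P\in\mathcal A_n(k,D)}E_P\psi .$$

Our impossibility proofs use only i.i.d. alternatives, so all results also hold for that smaller class.

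### 1.2. A test, and its performance

We use the scales

$$T=\sqrt{\tfrac12\log n},\qquad \ell=\log T,\qquad L=\log\ell,\qquad h=\sqrt{2\log(T/2\pi)}=\sqrt{\log\log n}+o(1),$$

and the intervals $I=[\ell,T-\ell]$ and $I_0=[2\ell,T-2\ell]$. With $K(s)=e^{-s^2/2}$, let

$$J(w)=\int_{\mathbb R}(e^{wK(s)}-1)\,ds=\sqrt{2\pi}\sum_{j\ge1}\frac{w^j}{j!\sqrt j},\qquad \Gamma(w)=\frac{J(w)}{w^2}.$$

The strictly convex function $\Gamma$ has a unique minimizer $w_*\approx1.998$ on $(0,\infty)$. Set $z_*=\sqrt{w_*}$ and $\gamma_*=(\sqrt2\,\Gamma(w_*))^{1/2}\approx2.038$.

Define the standardized empirical moment generating function $Z_n$ and a functional $S_z$ by

$$Z_n(s)=\frac1{\sqrt n}\sum_{i=1}^n\big(e^{sX_i-s^2}-e^{-s^2/2}\big),\qquad S_z(Y)=\int_Ie^{zY(s)-z^2/2}\,ds .$$

Very small and very large effects need a separate safeguard. Define $\tau$ by $\bar\Phi(\tau)=1/n$. Put $g_s(x)=e^{-s(\tau-x)_+}$ and $g_\infty(x)=1\{x\ge\tau\}$. Let $\chi_s$ be $g_s$ standardized to have mean 0 and variance 1 under $N(0,1)$, and let $V_n(s)=n^{-1/2}\sum_i\chi_s(X_i)$. Let $\mathcal N$ index a smallest $1/\ell$-net of $\{\chi_s:s\in(0,\infty]\setminus I_0\}$ in $L^2(\phi)$.

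The test $\psi_n^*$ rejects if any of the following holds:

$$S_{z_*}(Z_n)>|I|+\zeta\sqrt{TJ(w_*)},\tag{1.1}$$
$$\max_IZ_n>h+h^{-1/2},\tag{1.2}$$
$$\max_{s\in\mathcal N}V_n(s)>L^2.\tag{1.3}$$

It depends only on $n$ and $\alpha$.

**THEOREM 1.1.** *The size of $\psi_n^*$ tends to $\alpha$. In each case below, $\mathcal P_n(k,D)$ and the minimum power of $\psi_n^*$ over $\mathcal A_n(k,D)$ have the same limit.*

*(i) If $k=\infty$ and $D\sim x(\log n)^{1/4}$ with $x>0$, the limit is $\Phi(\gamma_*x-\zeta)$.*

*(ii) If $k$ is fixed and $\sqrt{D/k}-\sqrt{\log\log n}\to x\in\mathbb R$, the limit is $1-(1-\alpha)\Phi(-x)^k$.*

In the model of [6], $r>\rho^*(\beta)$ makes $D_n$ grow like a power of $n$; see [4]. So $\psi_n^*$ has full power wherever their theorem applies. By (i), it has full power against any sequence of mixtures with $D_n/(\log n)^{1/4}\to\infty$, and no test can guarantee full power at a smaller separation.

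### 1.3. Any number of effect sizes

The two parts of Theorem 1.1 are the ends of a range. Given $k=k_n$ and a separation $D$ depending on $n$, put

$$z=\sqrt{\max(w_*,D/k)},\qquad m=D/z^2 .$$

Thus $m\le k$, with equality when $z>z_*$. For $\frac12<\theta<1$ and $\lambda>0$, let $\Pi_\alpha(\theta,\lambda)$ be the level-$\alpha$ Neyman–Pearson power for testing a Poisson process on $\mathbb R$ with intensity $e^{-x}$ against one with intensity

$$(1+a(x))e^{-x},\qquad a(x)=\lambda(1-\theta)e^{\theta x}.$$

**THEOREM 1.2.** *Suppose $\log k/\log T\to\kappa\in[0,\infty]$.*

*(a) Let $\kappa\ge\frac14$. If $z\le h$ and $m^2J(z^2)\Phi(h-2z)/T\to u^2$ with $0<u<\infty$, then $\mathcal P_n(k,D)\to\Phi(u-\zeta)$.*

*(b) Let $0<\kappa<\frac14$ and $\theta=1-\sqrt\kappa$. If $k\bar\Phi(h-z)\to\lambda\sqrt\theta$ with $0<\lambda<\infty$, then $\mathcal P_n(k,D)\to\Pi_\alpha(\theta,\lambda)$.*

*(c) Let $\kappa=0$. If $\Phi(h-z)^k\to p\in(0,1)$, then $\mathcal P_n(k,D)\to1-(1-\alpha)p$.*

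In each case the limits sweep out $(\alpha,1)$. By monotonicity in $D$, the minimax power tends to $\alpha$ below these windows and to 1 above them. Up to passing to subsequences, the theorem therefore covers every $k_n$ and every separation.

For $\kappa<\frac12$ the window lies at $D\sim\rho^*(1-\kappa)\,k\log\log n$, where $\rho^*(1)=1$. The tests used for intermediate $k$ depend on $(k,D)$. All limits are governed by $\sqrt{\log n}$, so the critical values above are not meant for practical calibration.

### 1.4. Which mixtures are hardest to detect?

Under $H_0$, $Z_n$ is close to a stationary Gaussian process with covariance $K$. A fraction $\varepsilon$ of effects of size $\mu$ adds to it a *bump* $yK(\cdot-\mu)$ of height $y=\sqrt n\,\varepsilon e^{\mu^2/2}$, and contributes $y^2$ to $D_n$. Nature can therefore divide $D$ among $m$ bumps of height $z$, hidden in an interval of length $T$.

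For bounded $z$, the squared signal-to-noise ratio of such an arrangement is $m^2J(z^2)/T=D^2\Gamma(z^2)/T$. Tall bumps stand out individually, while many low bumps raise the average. Nature's best compromise is $z=z_*$, unless the limit of $k$ bumps forces a greater height. Much of the proof consists of showing that overlapping, unequal or continuously spread bumps hide no better.

### 1.5. Comparison to higher criticism and to earlier work

Let $\mathrm{HC}_n^*$ be the supremum over $(0,\alpha_0]$ of the normalized empirical process of the $p$-values, with $\alpha_0<1$. It guarantees no power in any of the windows above.

**THEOREM 1.3.** *If $D=o(\sqrt{\log n}/\log\log n)$, the minimum power over $\mathcal A_n(1,D)$ of the level-$\alpha$ test based on $\mathrm{HC}_n^*$ is at most $\alpha+o(1)$.*

This is a simple complement to two earlier results. Ditzhaus and Janssen [5] proved that higher criticism is powerless on the boundary. Porter and Stewart [16] showed that the generalized likelihood ratio test, and a test based on the empirical moment generating function, outperform it at higher order.

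*One effect size.* The iterated-logarithm cost of adaptation for $k=1$ is known; see Ingster [10], Hall and Stewart [7] and [16]. We do not claim it as new. The process $Z_n$ and its Gaussian approximation go back to Hartigan [8] and Bickel and Chernoff [1].

*General mixtures.* The first-order theory of [6] was extended to other statistics by Jager and Wellner [12], and to other mixtures by Cai, Jeng and Jin [3] and Cai and Wu [4]. These results do not resolve logarithmic factors in the cost of adaptation. The closest work to our setting is that of Jiang and Zhang [13]. Their nonparametric likelihood ratio test detects general normal mixtures once $D_n$ exceeds a power of $\log n$. Theorem 1.1(i) gives the optimal exponent, the constant and the power function.

*Averaged likelihood ratios.* Burnashev and Begmatov [2] and Ingster [9] found stable and other infinitely divisible limits for such ratios. Our three cases parallel Ingster's for independent coordinates. Choosing a least favorable amplitude through an extremal problem is the method of Ingster and Suslina [11], and the order $\sqrt T$ is analogous to the testing rate for an orthant [19]. Walther [18] proposed averaging in place of the maximum in higher criticism. He also raised the questions of a minimax test and of how fast the boundary can be approached.

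### 1.6. Contents of this paper

Section 2 reduces the problem to one about a Gaussian process with drift. Section 3 studies the possible drifts. Section 4 proves Theorems 1.1 and 1.2. The Appendix proves the two reduction lemmas and Theorem 1.3.

## 2. Reduction to a Gaussian process

Throughout, $n$ is large and $C$ denotes a constant that may change. A quantity is *negligible* if it is $O(T^{-A})$ for every $A$. We often use

$$\sqrt n=e^{T^2},\qquad T=2\pi e^{h^2/2},\qquad \frac{\phi(x)}{\Phi(-x)}\le1+x_+,\qquad J(w)\sim\sqrt{2\pi/w}\;e^w\quad(w\to\infty).$$

### 2.1. Two lemmas

Let $Z$ be the centered stationary Gaussian process with covariance $K$. For a finite measure $\nu$ on $I_0$, put

$$F_\nu=K*\nu,\qquad \mathcal E(\nu)=\int F_\nu\,d\nu .$$

A unit interval has $\nu$-mass at most $e^{1/2}\min(\max F_\nu,\sqrt{\mathcal E(\nu)})$. Call $\nu$ *moderate* if $\mathcal E(\nu)\le T$; its total mass is then at most $T^2$. Let $G_\nu$ be the probability measure that equals $n^{-1/2}e^{-\mu^2/2}\nu(d\mu)$ on $I_0$ and has its remaining mass at 0.

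**LEMMA 2.1.** *The following hold uniformly over moderate $\nu$.*

*(i) If $G=G_\nu$, one can construct $Z$ so that $\max_I|Z_n-Z-F_\nu|\le T^{-5}$ with probability tending to 1.*

*(ii) $D_n(G_\nu)-\mathcal E(\nu)$ is negligible.*

*(iii) Let $P_\nu$ be the i.i.d. alternative with mixing law $G_\nu$. Under $H_0$, with $Z$ coupled to $Z_n$ as in (i),*

$$\sup_\nu\Big|\log\frac{dP_\nu}{dP_0}-\int Z\,d\nu+\tfrac12\mathcal E(\nu)\Big|\xrightarrow{p}0 .$$

**LEMMA 2.2.** *Under $H_0$ the probability of (1.3) tends to 0. For any alternative, let $\nu(d\mu)=\sqrt n\,e^{\mu^2/2}G(d\mu)$ on $I_0$, and let $k_e\le\infty$ count the positive support points of $G$ outside $I_0$. Then either (1.3) has probability at least $1-C/L^2$, or $\mathcal E(\nu)>T$, or*

$$\sqrt{\mathcal E(\nu)}\ge\sqrt{D_n(G)}-CL^2\sqrt{k_e\wedge\ell}-1/T .$$

### 2.2. Facts about $Z$

**(G1)** Rice's formula [14, Chapter 7] gives $P(\max_BZ>v)\le\bar\Phi(v)+|B|e^{-v^2/2}/2\pi$ for an interval $B$. Hence, if $B$ is a union of at most $T$ intervals and $x\ge-h$,

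$$P(\max_BZ>h+x/h)\le e^{-x}(|B|/T+C/h).$$

In particular, (1.2) has vanishing null probability.

**(G2)** As $s$ runs over the local maxima of $Z$ in $I$, the points $(s/T,\,h(Z(s)-h))$ converge on each $[0,1]\times(-M,\infty)$ to a Poisson process of intensity $e^{-x}\,dt\,dx$ [14, Section 9.5].

**(G3)** Suppose the sets $B_j\subset I$ are at mutual distances at least $\ell$. Then there are independent copies $Z^{(j)}$ of $Z$ such that $E\sum_j\sup_{B_j}|Z-Z^{(j)}|^2$ is negligible.

To see this, write $Z(s)=(2/\pi)^{1/4}\int e^{-(s-x)^2}dW(x)$. Define $Z^{(j)}$ by independently resampling the white noise outside the $\ell/2$-neighborhood of $B_j$. Within distance 1 of $B_j$, the difference $f=Z-Z^{(j)}$ and its derivative have negligible variance. On each unit interval, $\sup f^2\le2\int(f^2+f'^2)$.

**(G4)** Gebelein's inequality states that $|\mathrm{Corr}(f(Z(s)),g(Z(t)))|\le K(s-t)$ for square-integrable $f$ and $g$.

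### 2.3. Consequences for the tests

We first record the sizes of the parameters in Theorem 1.2.

In case (a), $z\le h/2+o(h)$. Otherwise $z/h\to\vartheta\in(\frac12,1]$ along a subsequence, and the quantity converging to $u^2$ would equal $k^2T^{-2(1-\vartheta)^2+o(1)}\to\infty$. It follows that $J(z^2)\Phi(h-2z)$ is bounded below and that $T^{1/4-o(1)}\le m\le C\sqrt T$.

In case (b), $z/h\to\theta$. In case (c), $-C\le h-z\le\sqrt{2\log k}+C=o(h)$. In all cases $D\le T$, and $m<\ell^5$ occurs only in (c).

Every test we use is nondecreasing in each $X_i$ and rejects on (1.2) and (1.3). To bound its minimum power from below, take any sequence of alternatives and pass to subsequences as needed. We may assume that the probability of (1.3) stays away from 1.

Replacing means by zero can only lower the power. We do so for all means outside $I_0$. If $\mathcal E(\nu)>T$, we also replace the others independently at random, at the rate that makes $\mathcal E(\nu)=T$. If $\max F_\nu>h+L$, then (1.2) holds with probability tending to 1.

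By the two lemmas, it remains to treat $Z_n=Z+F_\nu+O(T^{-5})$, where $\nu$ is moderate, has at most $k-k_e$ support points if $k<\infty$, and satisfies

$$F_\nu\le h+L,\qquad \sqrt{\mathcal E(\nu)}\ge\sqrt D-CL^2\sqrt{k_e\wedge\ell}-1/T.\tag{2.1}$$

If $m\ge\ell^5$, this gives $\mathcal E(\nu)\ge D(1-o(1/\ell))$.

Finally, randomization turns a test of size $\alpha+o(1)$ into a level-$\alpha$ test with $o(1)$ loss of power.

## 3. The shape of the drift

The first lemma shows that overlapping bumps are at least as visible as separated ones. It is the source of the constant $\gamma_*$.

**LEMMA 3.1.** *Let $\nu\ne0$, $F=F_\nu$, $\mathcal E=\mathcal E(\nu)$ and $\beta_s=F'(s)/F(s)$. Then, for all $s$ and $t$,*

$$F(s+t)\ge F(s)e^{\beta_st}K(t)=F(s)e^{\beta_s^2/2}K(t-\beta_s).\tag{3.1}$$

*If $\nu$ has at most $k\le\infty$ support points, then for every $z>0$,*

$$\int_{\mathbb R}(e^{zF}-1)\ge z^2\,\mathcal E\;\Gamma\big(w_*\vee z\sqrt{\mathcal E/k}\big).\tag{3.2}$$

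PROOF. We have $F(s+t)=K(t)\int e^{t(\mu-s)}K(s-\mu)\,\nu(d\mu)$, so Jensen's inequality gives (3.1). For integers $j\ge1$ it follows that

$$\begin{aligned}\int F^j&=\iint K(t)F(\mu+t)^{j-1}\,dt\,\nu(d\mu)\\&\ge\int F(\mu)^{j-1}\int K(t)^je^{(j-1)\beta_\mu t}\,dt\,\nu(d\mu)\ \ge\ \sqrt{\frac{2\pi}j}\int F^{j-1}\,d\nu .\end{aligned}$$

Multiplying by $z^j/j!$ and summing,

$$\int(e^{zF}-1)\ge z^2\int\Gamma(zF)\,F\,d\nu .$$

This proves (3.2) for $k=\infty$.

For $\nu=\sum\nu_j\delta_{\mu_j}$, put $e_j=\nu_jF(\mu_j)$. Then $\sum e_j=\mathcal E$ and $F(\mu_j)\ge\sqrt{e_j}$. The function $\Gamma(e^x)$ is a positive combination of exponentials, so $\Gamma(w_*\vee e^x)$ is a convex nondecreasing minorant of it. Apply Jensen's inequality with weights $e_j/\mathcal E$. Their entropy is at most $\log k$, so $\sum(e_j/\mathcal E)\log e_j\ge\log(\mathcal E/k)$, and (3.2) follows. □

Next, high parts of the drift are either numerous or removable.

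**LEMMA 3.2.** *Let $m\ge\ell^5$ and $y_0\ge1$, and let $\nu$ be as in (2.1). Then one of the following holds.*

*(A) Some restriction $\nu'$ of $\nu$ has $F_{\nu'}\le y_0$ and $\mathcal E(\nu')\ge D(1-o(1/\ell))$.*

*(B) $F_\nu\ge y_0K(\cdot-s_j)$ for $\lceil m/(2\ell^4)\rceil$ centers $s_j$, which are at least $\ell/2$ apart and satisfy $[s_j-1,s_j+1]\subset I$.*

PROOF. Suppose the bounded open set $U=\{F_\nu>y_0\}$ meets $N$ of the cells $[i,i+1)$, $i\in\mathbb Z$.

If $N\ge m/\ell^3$, choose $\lceil m/(2\ell^4)\rceil$ points $s\in U$ at least $\ell$ apart and apply (3.1) at each. These points lie within $2\sqrt\ell$ of $I_0$, because $\nu$ has mass at most $T^2$. Also $e^{\beta_s^2/2}\le h+L$, so the shifts $\beta_s$ are $o(\ell)$. This gives (B).

Otherwise, restrict $\nu$ to points at distance at least 1 from $U$. The loss in $\mathcal E$ is at most

$$2\int F_\nu\,d(\nu-\nu')\le CNh^2=o(D/\ell).$$

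Off $U$ we have $F_{\nu'}\le y_0$. On each component of $U$, $F_{\nu'}$ is convex, because $K$ is convex outside $(-1,1)$. So the bound holds there too. □

When $z$ is large, the drift dominates many separated bumps.

**LEMMA 3.3.** *In Theorem 1.2 suppose $z>h/3$, and put $c=1+|h-z|$. Let $\nu$ be as in (2.1). Then $F_\nu\ge y_jK(\cdot-s_j)$ for $1\le j\le k'$, where $k'\le k$,*

$$[s_j-1,s_j+1]\subset I,\qquad \min_{i\ne j}|s_i-s_j|\to\infty,\qquad |y_j-z|\le L^3/c,$$

*and one of the following holds.*

*(A) $k'\sim k$, and the average of the $y_j$ is at least $z-o(1/c)$.*

*(B) $k\ge\ell^5$, $k'=\lceil k/(2\ell^4)\rceil$, and every $y_j$ equals $z+L^2/c$.*

PROOF. Here $m=k$. Put $y_0=z+L^2/c$. We first show that, unless (B) holds, there are $k_1\sim k$ and $\nu'\le\nu$ with at most $k_1$ atoms such that

$$F_{\nu'}\le y_0,\qquad \sqrt{\mathcal E(\nu')/k_1}\ge z-o(1/c).\tag{3.3}$$

For $k\ge\ell^5$ this is Lemma 3.2, with $k_1=k$.

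For $k<\ell^5$ we have $c\le C\sqrt L$, so $y_0\ge h+L$. Take $\nu'=\nu$ and $k_1=k-k_e$, which is positive by (2.1). With $x=k_e/k$,

$$y_0\ge\sqrt{\mathcal E(\nu)/k_1}\ge(z-CL^2\sqrt x-1/T)(1+x/2)\ge z+zx/4-CL^4/z .$$

Thus $x\to0$, and (3.3) holds.

Define $e_j=\nu'_jF_{\nu'}(\mu_j)\le y_0^2$, adding zeros so that there are $k_1$ values. Put $y_j=\sqrt{e_j}$ and discard the indices with $y_j<z-L^3/c$. By (3.3), the discarded fraction is $O(1/L)$. The average of the remaining $y_j^2$ is still at least $z^2-o(z/c)$. The identity

$$y-z=\frac{y^2-z^2-(y-z)^2}{2z}$$

shows that the average of the remaining $y_j$ is at least $z-o(1/c)$.

Each retained atom has mass $\nu_j'\ge e_j/y_0\sim z$. Since $\nu'_j+\nu'_iK(\mu_i-\mu_j)\le y_0\sim z$, the distances between retained atoms tend to infinity. Finally, apply (3.1) to $F_{\nu'}$ at $\mu_j$. It gives a bump of height at least $y_j$, centered at $s_j=\mu_j+\beta_{\mu_j}$. The shift is $o(1)$, because $e^{\beta_{\mu_j}^2/2}\le y_0/y_j\to1$. □

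We record a consequence for cases (b) and (c). The function $Q(y)=-\log\Phi(h-y)$ is increasing and convex, and $kQ(z)$ has a finite positive limit. We claim that

$$\sum_jQ(y_j)\ge(1-o(1))\,kQ(z),\tag{3.4}$$

even if all heights are first lowered by $o(1/c)$.

Under (A), this follows from Jensen's inequality and the bound $Q'/Q\le Cc$ on $[z-1,z]$. Under (B), $h-z\to\infty$. If $y_j\le h$, then

$$Q(y_j)\ge\bar\Phi(h-y_j)\ge\bar\Phi(h-z)\,e^{(h-z)(y_j-z)/2}\ge\bar\Phi(h-z)\,e^{L^2/3}.$$

If $y_j>h$, then $Q(y_j)\ge\log2$. Either way the sum diverges.

## 4. Main results

### 4.1. The least favorable prior

In the impossibility proofs, replace $z$ by $z+1/T$ and $m$ by $\lceil m\rceil\le k$. This does not change $u$, $\lambda$ or $p$.

Choose sets $B_1,\dots,B_m\subset I_0$ of equal measure $\sim T/m$, at mutual distances at least $\ell$. Let $\nu=z\sum_j\delta_{\mu_j}$, where the $\mu_j$ are independent and uniform on the $B_j$. Then $\mathcal E(\nu)-mz^2$ is negligible. By Lemma 2.1, $P_\nu\in\mathcal A_n(k,D)$, and under $H_0$ the averaged likelihood ratio is

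$$\bar\Lambda=(1+o_P(1))\prod_{j=1}^m\Lambda_j,\qquad \Lambda_j=\frac1{|B_j|}\int_{B_j}e^{zZ(s)-z^2/2}\,ds .$$

For a level-$\alpha$ test and $y>0$, $E_0\psi\bar\Lambda\le y\alpha+E_0(\bar\Lambda-y)_+$. Hence

$$\mathcal P_n(k,D)\le y\alpha+1-E_0\min(\bar\Lambda,y).\tag{4.1}$$

Suppose $\bar\Lambda$ converges in law to the likelihood ratio of a limiting testing problem. Optimizing (4.1) over $y$ then bounds $\limsup\mathcal P_n$ by the Neyman–Pearson power in that problem.

We will truncate at various levels $v$. Put $\xi(s)=e^{zZ(s)-z^2/2}1\{Z(s)\le v\}$. Exponential tilting gives $E\xi(s)=\Phi(v-z)$ and

$$\Psi(s):=E\xi(0)\xi(s)=e^{z^2K(s)}P\{Z(0)\vee Z(s)\le v-z-zK(s)\}.\tag{4.2}$$

### 4.2. Proof of Theorem 1.2(a)

For $z_*\le z\le h/2+o(h)$, write

$$d=2z-h,\qquad q=\Phi(-d),\qquad J=J(z^2),\qquad\sigma^2=TJq .$$

Take $v=h+\omega/h$, where $\omega\to\infty$ so slowly that $e^{2\omega}(1+d_+)=o(h)$. Then $\xi\le\bar\xi:=e^{zv-z^2/2}$. Substituting $T\asymp e^{h^2/2}$ and $J\asymp e^{z^2}/z$ gives

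$$\frac{\bar\xi^{\,2}}{z^2\sigma^2}+\frac{T^2\bar\Phi(h-z)^2}{\sigma^2}\le\frac{Ce^{2\omega}\phi(d)}{zq}\to0 .\tag{4.3}$$

If $z\le h/3$, the right side is at most $T^{-1/9+o(1)}$.

**LEMMA 4.1.** *For $\ell\le b\le\ell^2$, the variable $W=\int_0^b(\xi-E\xi)$ satisfies $EW^2\sim\sigma^2b/T$ and $E|W|^3=o(\sigma^3b/T)$. Moreover, $(S_z(Z)-|I|)/\sigma\Rightarrow N(0,1)$.*

PROOF. Suppose first that $z\le h/3$. By (4.2), the covariance function of $\xi$ is $e^{z^2K}-1+O(T^{-1/9}e^{z^2K})$. Termwise integration gives $\int|s|(e^{z^2K}-1)\le J$, so $EW^2\sim bJ\sim bJq$. The third-moment bound follows from $|W|\le b\bar\xi=o(\sigma)$.

Now let $z>h/3$. By (4.2),

$$\Psi(s)\le e^{z^2K(s)}\,q\,e^{(1+d_+)(\omega/h+z(1-K(s)))}\le2q\,e^{z^2}e^{-z^2(1-K(s))/2}.\tag{4.4}$$

We claim that $\Psi(t/z)\sim qe^{z^2-t^2/2}$ for fixed $t$. The first inequality in (4.4) gives the upper bound. For the lower bound, put $s=t/z$ and write $Z(s)=K(s)Z(0)+\sqrt{1-K(s)^2}\,\eta$, with $\eta$ standard normal and independent of $Z(0)$. For fixed $R>0$ and large $n$, the event

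$$\{\eta\le R,\ Z(0)\le-d-(R|t|+1)/z\}$$

forces $Z(0)\vee Z(s)\le-d$. Its probability is $\sim\Phi(R)q$. Letting $R\to\infty$ proves the claim.

Dominated convergence and (4.4) now give

$$\int_{-b}^b\Psi\sim Jq,\qquad\int_0^bs\Psi(s)\,ds\le CJq/z .$$

Since $Jq\ge T^{2/9-o(1)}$, centering has no effect and $EW^2\sim bJq$. For the third moment, order the three integration variables and bound the middle factor by $\bar\xi$. By (4.3),

$$E\Big(\int_0^b\xi\Big)^3\le6b\bar\xi\int_0^bs\Psi(s)\,ds=o(\sigma bJq).$$

For the last assertion, cut $I$ into blocks of a common length in $[\ell^2/2,\ell^2]$, separated by gaps of length $\ell$. Apply (G3) to the blocks, and separately to the gaps. By (G1), truncation at $v$ changes nothing with probability tending to 1. The gaps contribute variance $o(\sigma^2)$, and Lyapunov's theorem applies to the blocks. The total mean is $|I|\Phi(v-z)=|I|+o(\sigma)$ by (4.3). □

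*Impossibility.* Note that $m\sigma/T\to u$. Let the $B_j$ be unions of equally many of the blocks just used; this is possible because $m\le C\sqrt T$. After decoupling and truncation,

$$\Lambda_j=1-\bar\Phi(v-z)+\Delta_j,$$

where the $\Delta_j$ are i.i.d. and centered. Lemma 4.1 and Rosenthal's inequality give $mE\Delta_1^2\to u^2$ and $mE|\Delta_1|^3\to0$. Also $m\bar\Phi(v-z)\to0$ by (4.3). Expanding the logarithm yields $\log\bar\Lambda\Rightarrow N(-u^2/2,u^2)$. By (4.1), $\limsup\mathcal P_n\le\Phi(u-\zeta)$.

*Attainment.* Reject if $S_z(Z_n)>|I|+\zeta\sigma$, or on (1.2) or (1.3). The size tends to $\alpha$. Since $mJq\sim u\sigma$, it suffices to show, for $F=F_\nu$ as in (2.1), that

$$S_z(Z+F)-S_z(Z)=\int_I(e^{zF}-1)e^{zZ-z^2/2}\ge(1-o_P(1))\,mJq.\tag{4.5}$$

Suppose $z\le h/3$, so that $q\to1$. Put $y_0=z+L^2/z$ and $f=\min(e^{zF}-1,e^{zy_0})$. We check that $\int_If\ge(1-o(1))mJ$ in both cases of Lemma 3.2.

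In case (A), apply (3.2) to $\nu'$. The argument of $\Gamma$ is at least $w_*\vee(z^2-o(1))$, the integral outside $I$ is negligible, and $z^2D\,\Gamma(z^2)=mJ$. In case (B), $\int_If\ge mJ(z^2+L^2)/(C\ell^4)$, which is of larger order than $mJ$.

The variable $\int_Ife^{zZ-z^2/2}$ has mean $\int_If$ and variance at most $e^{zy_0}J\int_If$. The ratio of its variance to its squared mean is at most

$$Ce^{z^2+L^2}/m\le T^{2/9-1/4+o(1)}\to0 .$$

This proves (4.5) for $z\le h/3$.

Suppose $z>h/3$, and take the bumps of Lemma 3.3. Here $c\asymp h$. The integral in (4.5) is at least $\sum_jU_j$, where

$$U_j=\int_{-1}^1\big(e^{zy_jK(t)}-1\big)\,e^{zZ(s_j+t)-z^2/2}\,1\{Z(s_j+t)\le h-y_j\}\,dt .$$

Put $x_j=z(y_j-z)=O(L^3)$. For some $\epsilon\to0$, uniformly in $j$,

$$EU_j\sim J(z^2+x_j)\,\Phi(-d-x_j/z)\ge(1-o(1))\,Jq\,e^{x_j-\epsilon(x_j)_+}.$$

It follows that $\sum EU_j\ge(1-o(1))mJq$. In case (A), use $e^{x-\epsilon x_+}\ge(1-\epsilon)(1+x)$. In case (B), use $x_j\ge L^2/3$.

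In $U_j$, the deterministic weight has integral at most $Ce^{zy_j}/z$, and the random factor is at most $e^{z(h-y_j)-z^2/2}$. Their product is at most $C\bar\xi/z$. So (G4) gives

$$\mathrm{Cov}(U_i,U_j)\le C(\bar\xi/z)\,K\big((|s_i-s_j|-2)_+\big)\sqrt{EU_i\,EU_j}.$$

By the separation of the centers and (4.3), $\mathrm{Var}\sum U_j=o(\sigma)\sum EU_j$. Chebyshev's inequality proves (4.5). □

### 4.3. Proof of Theorem 1.2(b)

In this case and the next, $m=k$ and the $B_j$ are intervals. Take $v=h-M/h$ with $M\ge0$ fixed. Write

$$\Lambda_j=1-\bar\Phi(v-z)+\Delta_j+\Lambda_j^+,\qquad \Delta_j=\frac1{|B_j|}\int_{B_j}(\xi-E\xi),\tag{4.6}$$

where $\Lambda_j^+\ge0$ is the contribution of $\{Z>v\}$. Recall that $c=1+|h-z|$.

**LEMMA 4.2.** *In cases (b) and (c), for large $n$ and with $C$ independent of $M$,*

$$E\Big(\sum\Delta_j\Big)^2+\sum E\Delta_j^2\le C(c/h)^2e^{-(2z/h-1)M}.$$

PROOF. Let $\Omega=e^{2zv-z^2-v^2/2}$. The variable $A=(Z(0)+Z(s))/2$ has variance $\varrho=(1+K(s))/2$, and $\Psi(s)\le e^{-z^2}E[e^{2zA};A\le v]$.

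Since $\lim z/h>\frac12$, there is a fixed $s_0>0$ such that $2z-v/\varrho\ge h/C$ for $|s|\le s_0$. On this range, direct integration gives

$$\Psi(s)\le Ch^{-1}e^{2zv-z^2-v^2/(2\varrho)}\le Ch^{-1}\Omega\,e^{-h^2s^2/C}.$$

For every $s$, the bound $e^{2zA}\le e^{(2z-v)v}e^{vA}$ on $\{A\le v\}$ gives $\Psi(s)\le\Omega e^{-(1-\varrho)v^2/2}$. We use this for $s_0<|s|\le\ell$. For $|s|>\ell$, (G4) bounds the covariance of $\xi$ by $\Omega K(s)$.

The positive part of the covariance function therefore has integral at most $C\Omega/h^2$. Both quantities in the lemma are then at most $Ck^2\Omega/(Th^2)$. Finally, $k\bar\Phi(h-z)\le C$ implies $k\le Cc\,e^{(h-z)^2/2}$, and substitution gives the result. □

*Impossibility.* We first show that high excursions of $Z$ are parabolic. For $\delta>0$, the smooth stationary processes $Z\pm\frac\delta2(Z''+Z)$ have variance $1+\delta^2/2$. By Rice's formula, their maxima over $I$ are at most $(1+o_P(1))h\sqrt{1+\delta^2/2}$. At a point where $Z\ge h-1$ and $|Z''+Z|\ge\delta h$, one of them would be at least $h(1+\delta^2/2)-1$. Hence

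$$Z''=-(1+o_P(1))h\quad\text{uniformly on }\{s\in I:Z(s)\ge h-1\}.$$

So each excursion above $v$ contains one local maximum. By (G1) and (G2), with probability tending to 1 these excursions lie inside distinct intervals $B_j$. An excursion with peak $h+x/h$ gives

$$\Lambda_j^+=(1+o_P(1))\frac{k\,e^{zh-z^2/2}}{Th}\,e^{\theta x}\int_{y^2<2(x+M)}e^{-\theta y^2/2}\,dy .$$

By the hypothesis on $k$, the fraction tends to $\lambda(1-\theta)\sqrt{\theta/2\pi}$. Thus $\Lambda_j^+=a_M(x)+o_P(1)$, where

$$a_M(x)=a(x)\,P\{\eta^2<2\theta(x+M)\},\qquad\eta\sim N(0,1).$$

By Fubini's theorem,

$$\int a_M(x)e^{-x}\,dx=\lambda e^{(1-\theta)M}Ee^{-(1-\theta)\eta^2/(2\theta)}=\lambda\sqrt\theta\,e^{(1-\theta)M}=\lim k\bar\Phi(v-z).$$

By (G2), then, $\sum\log(1+\Lambda_j^+)-k\bar\Phi(v-z)$ converges in law to the log likelihood ratio of the Poisson intensity $(1+a_M)e^{-x}$ against $e^{-x}$.

Put $R^2=\sum(\Delta_j-\bar\Phi(v-z))^2$. When $R\le\frac12$, the preceding variable differs from $\sum\log\Lambda_j$ by at most

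$$\Big|\sum\Delta_j\Big|+CR^2+R\Big(\sum(\Lambda_j^+\wedge1)^2\Big)^{1/2}.$$

Since $\frac12<\theta<1$, we have $\int\min(a,a^2)e^{-x}\,dx<\infty$. So the limiting laws of the last sum are tight uniformly in $M$. By Lemma 4.2, the error vanishes in probability as $n\to\infty$ and then $M\to\infty$.

Finally, $a_M\uparrow a$, and dominated convergence gives $\int(\sqrt{1+a}-\sqrt{1+a_M})^2e^{-x}\,dx\to0$. The corresponding Poisson laws therefore converge in total variation. Hence $\bar\Lambda$ converges in law to the likelihood ratio defining $\Pi_\alpha(\theta,\lambda)$, and (4.1) applies.

*Attainment.* Cut $I$ into $\lfloor|I|\rfloor$ equal cells. Define

$$\varphi_M(x)=1\{x>-M\}\log(1+a(x)),\qquad \Sigma_M(Y)=\sum_{\text{cells }B}\varphi_M\big(h(\max_BY-h)\big).$$

By (G1), applied to the cell endpoints, and (G2), $\Sigma_M(Z)$ converges in law to the sum of $\varphi_M$ over the null Poisson process. Reject if $\Sigma_M(Z_n)$ exceeds the upper $\alpha$-quantile of this limit, or on (1.2) or (1.3).

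The limit has no atom except at 0, so for large $M$ the size tends to $\alpha$. The limiting rule is the Neyman–Pearson test based on the points in $(-M,\infty)$. Its power tends to $\Pi_\alpha(\theta,\lambda)$ as $M\to\infty$. It therefore suffices to show that the drift supplies an independent Poisson process of intensity $a(x)e^{-x}$.

Take the bumps of Lemma 3.3. Each has $Q(y_j)\sim\bar\Phi(h-y_j)=k^{-1+o(1)}$. By (3.4), some subfamily satisfies $\sum\bar\Phi(h-y_j)\to\lambda\sqrt\theta$.

Lay down blocks of length $\ell^2$, separated by gaps of length $\ell+2$. For some translate of this pattern, the centers in the gaps carry only a fraction $O(1/\ell)$ of the last sum. Discard those centers.

By (G3), we may replace $Z$ by independent copies: one on the windows $[s_j-1,s_j+1]$ of each block, and one on the cells farther than $\ell+1$ from all centers. The remaining cells have total length $o(T)$. So by (G1) the distant cells already produce the whole null Poisson process.

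Using the copy belonging to its block, put $\eta_j=Z'(s_j)$ and $t_j=\eta_j/h$. Define

$$x_j=h\{Z(s_j+t_j)+y_jK(t_j)-h\}$$

if $|\eta_j|\le R_n$, and $x_j=-\infty$ otherwise, where $R_n\to\infty$ sufficiently slowly. Up to a negligible shift of its argument, $\varphi_M(x_j)$ bounds from below the contribution of the cell containing $s_j+t_j$. These cells are distinct.

Given $\eta_j$, the variable $Z(s_j+t_j)$ is normal with mean $\eta_jt_jK(t_j)$ and variance $1-t_j^2K(t_j)^2$. Expanding in $t_j$, for $|\eta_j|\le R_n$,

$$P(x_j>x\mid\eta_j)=\bar\Phi\Big(h-y_j+\frac{x-\eta_j^2/2+o(1)}h\Big).$$

Since $Ee^{(1-\theta)\eta_j^2/2}=\theta^{-1/2}$,

$$\sum_jP(x_j>x)\to\lambda e^{-(1-\theta)x}=\int_x^\infty a(y)e^{-y}\,dy .$$

For $i\ne j$, the event $\{x_i>x,\ x_j>x\}$ implies

$$\max_{|t|,|t'|\le1}\{Z(s_i+t)+Z(s_j+t')\}\ge(2-o(1))(h-z).$$

This field has variance at most $2+o(1)$ and bounded expected maximum. Borell's inequality bounds the probability by $k^{-2+o(1)}$. At most $k\ell^2$ pairs share a block, so the total probability of such pairs vanishes.

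The blockwise maxima of the $x_j$ are independent, and their exceedance probabilities are uniformly small. They therefore converge to the required Poisson process. Letting $M\to\infty$ completes the proof. □

### 4.4. Proof of Theorem 1.2(c)

*Impossibility.* Take $M=0$ in (4.6), so that $\Lambda_j\ge\Phi(h-z)+\Delta_j$. Since $c=o(h)$, Lemma 4.2 shows that $\sum\Delta_j$ and $\sum\Delta_j^2$ tend to 0 in probability. Hence $\bar\Lambda\ge p-o_P(1)$. Taking $y=p$ in (4.1) gives $\limsup\mathcal P_n\le1-(1-\alpha)p$.

*Attainment.* Use $\psi_n^*$ with the threshold in (1.2) replaced by $h+\omega/h$, where $\omega\to\infty$, $\omega\le\sqrt h$ and $\omega c=o(h)$. By (G1) and Lemma 4.1 with $z_*$, its size tends to $\alpha$.

Take the bumps of Lemma 3.3 and put $v_j=h-y_j+2\omega/h$. By (3.4), $\prod\Phi(v_j)\le p+o(1)$. Keep the shortest initial segment of bumps for which this bound holds. Then $\sum\bar\Phi(v_j)\le C$.

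Outside an event of vanishing probability, acceptance requires both

$$S_{z_*}(Z)\le|I|+\zeta\sqrt{TJ(w_*)}+1\qquad\text{and}\qquad Z(s_j)\le v_j\ \text{ for all }j .$$

The first event has probability tending to $1-\alpha$. Deleting the $\ell$-neighborhoods of the $s_j$ from $I$ changes $S_{z_*}(Z)$ by $O_P(k\ell)=o_P(\sqrt T)$. So by (G3) the two events are asymptotically independent.

By the normal comparison inequality [14, Section 4.2], with all correlations at most $\frac12$, the probability of the second event differs from $\prod\Phi(v_j)$ by at most

$$C\sum_{i\ne j}K(s_i-s_j)\,e^{-(v_i^2+v_j^2)/3}\le C\sum_i\bar\Phi(v_i)\sum_{j\ne i}K(s_i-s_j)\to0 .$$

The acceptance probability is thus at most $(1-\alpha)p+o(1)$. □

### 4.5. Proof of Theorem 1.1

In (i), $z=z_*$ and $q\to1$, so

$$m^2J(w_*)q/T\sim D^2\Gamma(w_*)/T\to\gamma_*^2x^2 .$$

Theorem 1.2(a) applies, and the threshold used in its proof differs from (1.1) by $o(\sigma)$.

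In (ii), $\Phi(h-z)^k\to\Phi(-x)^k$ and $c$ is bounded. Theorem 1.2(c) applies with $\omega=\sqrt h$, for which the test in its proof is $\psi_n^*$. □

## APPENDIX: PROOFS

### A.1. Proof of Lemma 2.1

Put $e_s(x)=e^{sx-s^2}$ and $\bar e_s=e_s1\{x\le2T\}$. For $s\in I$,

$$n^{-1/2}\bar e_s\le e^{-(T-s)^2}\le e^{-\ell^2}.\tag{A.1}$$

*Part (i).* The probability that some $X_i$ exceeds $2T$ is at most $n\bar\Phi(2T)+\int e^{-(T-\mu)^2}d\nu\to0$. So we may replace $e_s$ by $\bar e_s$ in $Z_n$.

Before this truncation, $EZ_n(s)=F_\nu(s)-\int e^{-(s^2+\mu^2)/2}d\nu$. Truncation changes the mean by at most

$$e^{-(T-s)^2}+\int\bar\Phi(2T-s-\mu)\,\nu(d\mu).$$

Thus the mean is $F_\nu$ up to a negligible error.

Under $N(0,1)$, $E\bar e_s\bar e_t=K(s-t)\Phi(2T-s-t)$. By (A.1), the nonzero means add at most $e^{-\ell^2}F_\nu(s)$ to this moment. By Jensen's inequality and (A.1),

$$n^{-1}\sum_i(E\bar e_s(X_i))^2\le e^{-s^2}+e^{-\ell^2}F_\nu(s).$$

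So the centered truncated process $W$ has covariance $K(s-t)$, up to a uniformly negligible error.

We use Yurinskii's coupling [15, Chapter 10]. For independent centered $\eta_i\in\mathbb R^N$ and $B=N\delta^{-3}\sum E|\eta_i|^3$, it provides a Gaussian vector with the covariance of $\sum\eta_i$ that lies within $3\delta$ of this sum, except with probability at most $CB(1+|\log B|/N)$.

Apply it to $W$ on a grid of mesh $T^{-20}$, with $\delta=T^{-6}$. By (A.1), $B$ is negligible. The operator inequality $\|A^{1/2}-A'^{1/2}\|\le\|A-A'\|^{1/2}$ lets us correct the covariance to $K$ at negligible cost. Extend the resulting vector to a copy of $Z$.

Since $|\partial_s\bar e_s|\le4T\bar e_s+1$, we have $E\int_I(W'^2+Z'^2)\le CT^3$. By Cauchy–Schwarz, both processes oscillate by $O_P(T^{-8})$ between grid points, uniformly. This proves (i).

*Part (ii).* The one-observation likelihood ratio is $1+f$, where $f=n^{-1/2}\int(e_\mu-e^{-\mu^2/2})\,d\nu$. The negative part of $f$ is negligible everywhere, and $|f|$ is negligible on $\{x\le2T\}$. By the moments computed above, both $nE_0f^2$ and $nE_0[f^2;X\le2T]$ differ negligibly from $\mathcal E(\nu)$. Now use

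$$D_n(G_\nu)=4nE_0\big[f^2/(1+\sqrt{1+f})^2\big].$$

*Part (iii).* Work on the event $\max|X_i|\le2T$, whose null probability tends to 1. We have $\sum f(X_i)=\int Z_n\,d\nu=\int Z\,d\nu+o_P(1)$, uniformly in $\nu$.

By (A.1), $n^{-1}\sum\bar e_s(X_i)\bar e_t(X_i)$ has negligible variance. So with probability tending to 1 it equals $K(s-t)+O(T^{-10})$ at all pairs of grid points. This extends to all $s,t\in I$, since moving $s$ within a grid cell multiplies $e_s(X_i)$ by $1+O(T^{-19})$.

Integrating against $\nu\otimes\nu$ gives $\sum f(X_i)^2=\mathcal E(\nu)+O(T^{-6})$, simultaneously for all moderate $\nu$. As $\max|f(X_i)|$ is negligible, expanding $\sum\log(1+f(X_i))$ proves (iii). □

### A.2. Proof of Lemma 2.2

Norms and inner products are those of $L^2(\phi)$. Put $O=(0,\infty]\setminus I_0$ and $t=L^2$.

*The curve $s\mapsto\chi_s$, $s\in O$, has length at most $C\ell$.* For $s\le1$, $\chi_s$ is the standardization of $(e^{s(x\wedge\tau)}-1)/s$. This function has an $s$-derivative of bounded norm, and its variance is bounded below. So this part has bounded length.

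For $s\ge1$, convexity of $s\mapsto\log E_0g_s$ gives $E_0g_s/\|g_s\|\le E_0g_1/\|g_1\|\to e^{-1/2}$. It thus suffices to bound the speed of $g_s/\|g_s\|$. That speed is the standard deviation of $U=(\tau-X)_+$ under the density proportional to $g_s^2\phi$. There are three ranges.

- If $2s\le\tau$, the speed is at most $\sqrt2$, because $E_0[(X\wedge\tau-2s)^2e^{2s(X\wedge\tau)}]\le e^{2s^2}\le2E_0e^{2s(X\wedge\tau)}$. Since $\tau\le2T$, this part of $O$ has length at most $4\ell$.
- If $2s>\tau$, the density of $U$ given $U>0$ is proportional to $e^{-(2s-\tau)u-u^2/2}$. The speed is at most $\min(1,\sqrt2/(2s-\tau))$, whose integral over $[\tau/2,\tau]$ is $O(\ell)$.
- If $s\ge\tau$, then in addition $U>0$ has probability at most $C\tau/s$. The speed is at most $C\sqrt\tau\,s^{-3/2}$, whose integral is $O(1)$.

It follows that $|\mathcal N|\le C\ell^2$. Each $\chi_s$ is nondecreasing and constant on $[\tau,\infty)$, so $\chi_s\le\sqrt n$. Bernstein's inequality bounds the null probability of (1.3) by $C\ell^2\exp\{-t^2/(2+2t/3)\}\to0$.

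*The effects outside $I_0$.* Let $G^e$ be $G$ with its mass on $I_0$ moved to 0. By monotonicity, this change only lowers the probability of (1.3). If $k_e=0$ then $D_n(G^e)=0$, so assume $k_e\ge1$.

Let $l$ be the likelihood ratio of $X\wedge\tau$ under $G^e$. For a single mean $\mu>0$ this ratio is $a_\mu g_\mu+b_\mu g_\infty$, where

$$a_\mu=e^{\mu\tau-\mu^2/2},\qquad b_\mu=n\bar\Phi(\tau-\mu)-a_\mu\ge0 .$$

Hence $\sqrt n(l-1)=\int\chi_s\,\tilde\nu(ds)$ for a positive measure $\tilde\nu$ on $O$ with at most $k_e+1$ support points. Put

$$\tilde F(s)=E_{G^e}V_n(s)=\int\langle\chi_s,\chi_{s'}\rangle\,\tilde\nu(ds'),\qquad\Theta=n\|l-1\|^2=\int\tilde F\,d\tilde\nu .$$

Nondecreasing functions are nonnegatively correlated, so all these inner products are nonnegative. Applying the same fact to $l$ and $2\sqrt n\chi_s-\chi_s^2$ gives

$$\mathrm{Var}\,V_n(s)\le E_0\chi_s^2l\le1+2\tilde F(s).$$

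If $\tilde F(s)\ge2t$ for some $s\in\mathcal N$, then (1.3) has probability at least $1-C/t$, and we are done.

Suppose instead that $\tilde F<2t$ on $\mathcal N$. Cut the curve into $O(\ell)$ arcs of length at most $\frac12$. For each arc, some net point has inner product at least $\frac12$ with all its points. So each arc has $\tilde\nu$-mass at most $4t$, and $\tilde\nu(O)\le Ct(k_e\wedge\ell)$. By the net property, $\tilde F\le2t+\sqrt\Theta/\ell$ on $O$. Therefore

$$\Theta\le Ct^2(k_e\wedge\ell)+Ct\sqrt\Theta,\qquad\text{so}\qquad\Theta\le Ct^2(k_e\wedge\ell).$$

Split the Hellinger integral at $\tau$ and use $|l(\tau)-1|\le\sqrt\Theta$. This gives

$$D_n(G^e)\le4\Theta+4(l(\tau)+1)\le Ct^2(k_e\wedge\ell).\tag{A.2}$$

*Combining the two parts.* Suppose $\mathcal E(\nu)\le T$. Write the one-observation likelihood ratios of $G_\nu$ and $G^e$ as $1+f$ and $1+f_e$. That of $G$ is $1+f+f_e$, and $f\ge-G(I_0)\ge-\frac12$. Rationalizing, and treating the two signs of $f_e$ separately, gives

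$$\big|\sqrt{1+f+f_e}-\sqrt{1+f}\,\big|\le3\big|\sqrt{1+f_e}-1\big| .$$

So $\sqrt{D_n(G)}\le\sqrt{D_n(G_\nu)}+3\sqrt{D_n(G^e)}$. Lemma 2.1(ii) and (A.2) finish the proof. □

### A.3. Proof of Theorem 1.3

Take the i.i.d. two-point alternative with $\mu=T/2$ and $\sqrt n\,\varepsilon e^{\mu^2/2}=\sqrt{D+1}$. It belongs to $\mathcal A_n(1,D)$ by Lemma 2.1(ii).

Let $N(x)$ count the nonnull observations above $x$. Then $\#\{X_i>x\}\le\#\{\epsilon_i>x\}+N(x)$. The supremum of the ratio of an empirical tail to the true tail is bounded in probability (Daniels' theorem; see [17]). Hence

$$\sup_x\frac{N(x)}{n\varepsilon\bar\Phi(x-\mu)}=O_P(1).$$

Mills' ratio and the identity $x^2/4-(x-\mu)^2/2=\mu^2/2-(x-2\mu)^2/4$ give $\sup_x\bar\Phi(x-\mu)/\bar\Phi(x)^{1/2}\le Ce^{\mu^2/2}/\sqrt\mu$. Therefore

$$\mathrm{HC}_n^*(X)\le\mathrm{HC}_n^*(\epsilon)+O_P\big(\sqrt{(D+1)/T}\big)=\mathrm{HC}_n^*(\epsilon)+o_P\big((\log\log n)^{-1/2}\big).$$

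By the Jaeschke–Eicker theorem [17, Chapter 16], $\sqrt{2\log\log n}\;\mathrm{HC}_n^*(\epsilon)$ has a continuous limit law after centering. The power is therefore at most $\alpha+o(1)$. □
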